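\documentclass[12pt,oneside]{amsproc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Qo}{\mathbb{Q}}
\newcommand{\ko}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\dd}{\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{con}[lemma]{Construction}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title[Cohomology rings of torus spaces]{Cohomology rings of torus spaces with arbitrary faces of the orbit space}
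\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral cohomology ring of an arbitrary closed manifold $X$ with a locally standard torus action. It is the cohomology of an explicit Koszul complex of finite type, with a twisted product, built from the orbit space, the characteristic vectors and the Euler cocycle. The faces need not be acyclic and the free part of the action need not be trivial. For orientable $X$ the same complex describes the whole spectral sequence of the orbit type filtration. Closed formulas follow in three cases: trivial free part with arbitrary faces, acyclic proper faces with arbitrary free part, and all orientable toric origami manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed manifold $X$ with a locally standard action of a compact torus $T$. It can be rebuilt from three pieces of data \cite{Yo,KK}. These are the orbit space $Q$, which is a nice manifold with corners; the vectors $\lambda_i$ generating the stabilizers over the facets $F_i$; and the Euler class $c$ of the principal bundle $Y\to Q$ which extends the free part of the action. The following is Problem 1 of Ayzenberg's paper \cite{Ay1}.

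\begin{problem}\label{problem}
Compute the cohomology of $X$ from $Q$, $\lambda$ and $c$.
\end{problem}

Masuda and Panov \cite{MP} solved it when $Q$ and all its faces are acyclic. Ayzenberg \cite{Ay1,Ay2} allowed $Q$ to be arbitrary, but kept the proper faces acyclic. He compared the orbit type spectral sequences of $X$ and $Y$, and for trivial $Y$ he determined the former and found the Betti numbers. Under the same two hypotheses, a part of the multiplication is described in \cite{Ay3}. For toric origami manifolds, the Betti numbers were found in dimension four \cite{HP} and for acyclic proper faces \cite{AMPZ}.

Less is known for general faces. The \emph{equivariant} cohomology is Yu's topological face ring \cite{Yu,XZ,Wei}, but this ring does not determine $H^*(X)$; see Example \ref{exSign}. Yu \cite{Yu} also computed the ordinary cohomology ring when $Y$ is trivial and the $\lambda_i$ form a basis. The results on toric diagrams in Solomadin's paper \cite{So} express the \emph{rational} cohomology \emph{groups} through sheaf cohomology when $Y$ is trivial. Franz \cite{Fr2} found the integral cohomology ring of smooth toric varieties and of partial quotients of moment-angle complexes. In our terms this is the case where $Q$ is the cone over a simplicial poset, so that all faces are contractible.

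In this paper we solve Problem \ref{problem} over $\Zo$, with the multiplication and with no restriction on $Q$, $Y$ or $\dim T$ (Theorem \ref{thmRing}). The description of the orbit type spectral sequence in \cite{Ay1} is extended to all orientable $X$ (Theorem \ref{thmOrbit}). The Key Lemma of \cite{Ay1} is extended to arbitrary faces, with a converse (Theorem \ref{thmRange}). Theorems \ref{thmSheaf}, \ref{thmAcyclic} and \ref{thmOrigami} give closed formulas. In particular, we answer the question on the cup product which \cite[Sec.~10]{Ay1} names as the main open one.

Several ideas are borrowed. We adapt the singular Cartan model, which for general tori is due to Franz \cite{Fr1}. The elements $q_{jl}$ that twist the product, and the fact that the twist disappears when $2$ is invertible, were discovered by Franz \cite{Fr2} in the cone case. Our derivation of them is different, and uses no formality theorem. Twisting a product by $\cup_1$-operations to model a principal bundle is an idea found in \cite{KS}. The sheaf $\F$ below is the cohomological counterpart of the sheaf $\mathcal L/\mathcal I$ of \cite{Ay1}.

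Section \ref{secPrelim} constructs the Koszul complex, and Section \ref{secMain} states the results. Theorem \ref{thmRing} is proved in Sections \ref{secCartan} and \ref{secFinite}. Section \ref{secSheaves} treats sheaves and spectral sequences, and Section \ref{secAcyclic} treats acyclic proper faces. Origami manifolds and examples are in Section \ref{secExamples}.

\section{Preliminary constructions}\label{secPrelim}

The ground ring $\ko$ is $\Zo$ or a field. Chains and cochains are normalized. We write $C^*$ for singular and $C^*_\Delta$ for simplicial cochains, with $(da)(s)=a(\dd s)$ and with the Alexander--Whitney product. Tensor products obey the Koszul sign rule.

\subsection{Torus spaces}
Let $Q$ be a finite simplicial complex with ordered vertices and with subcomplexes $F_1,\ldots,F_m$. For $I\subseteq[m]$ put $F_I=\bigcap_{i\in I}F_i$, so that $F_\varnothing=Q$. For a point or a simplex $\sigma$ put $I(\sigma)=\{i\mid\sigma\subseteq F_i\}$. Let $T=\Ro^N/\Zo^N$, $N\geqslant1$, and let $\lambda_i=(\lambda_{i1},\ldots,\lambda_{iN})\in\Zo^N$ satisfy
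\[
(\ast_\ko)\qquad \{\lambda_i\}_{i\in I}\text{ is a part of a basis of }\ko^N\text{ whenever }F_I\neq\varnothing.
\]
Denote by $T_I$ the subtorus generated by the circles $t\mapsto t\lambda_i$, $i\in I$.

Given a principal $T$-bundle $\rho\colon Y\to Q$, the \emph{torus space} $X$ is obtained by dividing the fiber over each point $x$ by $T_{I(x)}$. Let $f\colon Y\to X$ be the quotient map, and let $X(Z)$, $Y(Z)$ be the preimages of $Z\subseteq Q$. This covers all closed manifolds with locally standard actions, and also the spaces over cones of simplicial posets studied in \cite{Ay1}.

The bundle $Y$ is the fiber product of circle bundles $Y^1,\ldots,Y^N$. We normalize their Euler classes by transgression. Thus there are integral singular cochains $u_j$ on $Y^j$ and cocycles $c_j$ on $Q$ such that
\begin{equation}\label{eqEuler}
du_j=\rho^*c_j,\qquad u_j=1\text{ on each positively parametrized orbit.}
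\end{equation}
By adding a pull-back to $u_j$, we can make $c_j$ restrict to any given simplicial cocycle in its class. For trivial $Y$ we take $c_j=0$.

\subsection{Sheaves of exterior algebras}
Let $\Lambda=H^*(T)=\Lambda[u_1,\ldots,u_N]$. Consider the derivations $\iota_j=\dd/\dd u_j$ and $\eta_i=\sum_j\lambda_{ij}\iota_j$, and put $\Lambda_I=\bigcap_{i\in I}\Ker\eta_i$.

\begin{lemma}\label{lemKoszul}
If $F_I\neq\varnothing$, then $\Lambda_I$ is the exterior algebra on a direct summand of $\Lambda^1$ of rank $N-|I|$, and $H^*(T/T_I)$ maps isomorphically onto $\Lambda_I$. The inclusion of $\Lambda_I$ into the complex $\bigl(\Lambda[v_i\mid i\in I],\sum_{i\in I}v_i\eta_i\bigr)$ is a chain homotopy equivalence.
\end{lemma}

\begin{proof}
By $(\ast_\ko)$, the $\lambda_i$, $i\in I$, form a basis of $H_1(T_I)$ and extend to a basis of $H_1(T)$. Use the dual basis of $\Lambda^1$. The complex becomes the tensor product of $\Lambda_I$ and the complexes $\Lambda[w_i]\otimes\ko[v_i]$ with $dw_i=v_i$. Each of these contracts onto $\ko$.
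\end{proof}

The rule $\F(\sigma)=\Lambda_{I(\sigma)}$ defines a cellular sheaf of graded algebras on $Q$. Its cochain complex $C^*(Q;\F)$ is the subalgebra of $\Lambda\otimes C^*_\Delta(Q)$ formed by those $x$ for which $\eta_ix$ vanishes on $F_i$ for every $i$. Put $\G=\Lambda/\F$.

\subsection{Cochain systems}
\begin{defin}
A \emph{cochain system} $E$ assigns to each subcomplex $Z\subseteq Q$, contravariantly, a nonnegatively graded complex $E(Z)$, with $E(\varnothing)=0$. It has a natural product $\mu$, which is a chain map and need not be associative. It also has natural derivations $\iota_1,\ldots,\iota_N$ of degree $-1$, which square to zero and anticommute with $d$ and with each other.

A \emph{weak equivalence} is a natural quasi-isomorphism $\Phi$ which commutes with the $\iota_j$ and satisfies $\mu(\Phi\otimes\Phi)-\Phi\mu=dH+Hd$ for a natural $H$ anticommuting with the $\iota_j$.
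\end{defin}

Let $v_1,\ldots,v_m$ be variables of degree $2$. For $\alpha\in\Zo_{\geqslant0}^m$ write $F_\alpha=F_{\supp\alpha}$. Put
\[
E[v]=\bigoplus_\alpha E(F_\alpha)\,v^\alpha,\qquad D=d+\sum_j\theta_j\iota_j,\qquad \theta_j=\sum_i\lambda_{ij}v_i.
\]
Here $v_i$ acts by restricting from $F_\alpha$ to $F_\alpha\cap F_i$ and multiplying the monomial by $v_i$. Likewise, $\mu$ extends to $E[v]$ by restricting both factors to $F_{\alpha+\beta}$. The \emph{support filtration} consists of the subcomplexes $E[v]^{\geqslant s}$ spanned by the summands with $|\supp\alpha|\geqslant s$. Define
\[
q_{jl}=\sum_i\lambda_{ij}\lambda_{il}\,v_i\quad(j<l),\qquad q_{jj}=\sum_i\binom{\lambda_{ij}}{2}v_i,
\]
and the \emph{twisted product}
\begin{equation}\label{eqStar}
x\star y=\mu\Bigl(\prod_{j\leqslant l}(1-q_{jl}\,\iota_j\otimes\iota_l)(x\otimes y)\Bigr).
\end{equation}
The factors commute with each other and with the differential, so $\star$ is a chain map.

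\begin{lemma}\label{lemCompare}
A weak equivalence $E\to E'$ induces an isomorphism $H(E[v])\cong H(E'[v])$ preserving $\mu$, $\iota_j$, $v_i$, and hence $\star$. It also identifies the spectral sequences of the support filtrations, from the first page on.
\end{lemma}

\begin{proof}
The filtration by polynomial degree is finite in each total degree, and its graded pieces have differential $d$. So $\Phi$ is a quasi-isomorphism on $E[v]$ and on each graded piece of the support filtration. The $\ko[v]$-bilinear extension of $H$ satisfies $DH+HD=dH+Hd$.
\end{proof}

\subsection{The Koszul complex of a torus space}
\begin{con}\label{conK}
For a simplex $\sigma$ put $P_j(\sigma)=C_\Delta^*(\sigma)\oplus u_jC_\Delta^*(\sigma)$, where $u_j$ is a symbol of degree $1$. We drop the index $j$ in the next formulas. Set
\[
d(ua)=ca-u\,da,\qquad \iota(a)=0,\qquad\iota(ua)=a.
\]
For a $p$-cochain $a$ define the $(p+1)$-cochain
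\[
\kappa(a)(x_0\ldots x_{p+1})=\sum_{i=1}^p(-1)^{i-1}c(x_{i-1}x_ix_{i+1})\,a(x_0\ldots\widehat{x_i}\ldots x_{p+1}),
\]
which is $a\cup_1c$ up to sign. The product on $P_j(\sigma)$ is
\begin{equation}\label{eqProd}
\begin{aligned}
a\cdot b&=ab,& a\cdot(ub)&=(-1)^p\bigl(u\,ab-\kappa(a)b\bigr),\\
(ua)\cdot b&=u\,ab,\quad& (ua)\cdot(ub)&=-(-1)^p\bigl(\tbinom{c+1}{2}ab+u\,\kappa(a)b\bigr).
\end{aligned}
\end{equation}
The binomial coefficient is applied to the integer values of $c$. Finally put
\[
P(Z)=\varprojlim_{\sigma\subseteq Z}P_1(\sigma)\otimes\cdots\otimes P_N(\sigma),\qquad \K=P[v].
\]
We check in Section \ref{secFinite} that $P$ is a cochain system.
\end{con}

As a module, $P(Z)=\Lambda\otimes B(Z)$, where $B(Z)$ is the cellular cochain complex of the thickened diagonal $\bigcup_{\sigma\subseteq Z}\sigma^N\simeq Z$. Thus
\[
\K=\Lambda[u_1,\ldots,u_N]\otimes\bigoplus_\alpha B(F_\alpha)v^\alpha,\qquad Du_j=c_j+\theta_j.
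\]
This complex is finitely generated in each degree. It is defined by the triangulation, the matrix $\lambda$ and the simplicial cocycles $c_j$.

\section{Main results}\label{secMain}

\subsection{The cohomology ring}
\begin{thm}\label{thmRing}
For every torus space $X$ there is an isomorphism of graded $\ko$-algebras $H^*(X)\cong(H(\K),\star)$.
\end{thm}

For trivial $Y$ the answer is a sheaf cohomology. The algebra $H^*(Q;\F)$ has its usual product $\mu$ and the derivations $\iota_j$. Choose $s_i\in\Lambda^1\otimes C^0_\Delta(Q)$ such that $\eta_ls_i=\delta_{il}$ on $F_l$ for all $l$. Let $v_i$ act as multiplication by $-[ds_i]\in H^1(Q;\F^1)$. Then \eqref{eqStar} defines a product $\star$ on $H^*(Q;\F)$.

\begin{thm}\label{thmSheaf}
Let $Y$ be trivial. Then
\[
H^k(X)\cong\bigoplus_{p+q=k}H^p(Q;\F^q),
\]
and the cup product corresponds to $\star$. The ring $H^*(X)$ is isomorphic to the bigraded ring $(H^*(Q;\F),\mu)$ if $2$ is invertible in $\ko$, or if $H^{\mathrm{odd}}(X(F_i))=0$ for all $i$.
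\end{thm}

\subsection{Spectral sequences}
Let $\hh^a=\bigoplus_\alpha H^a(F_\alpha)v^\alpha$. The sum $\hh=\bigoplus_a\hh^a$ is the topological face ring of \cite{Yu}. When $Q$ is a manifold with corners or a pseudo-cell complex, the $F_i$ are its facets. We then write $Q_p$ for the union of the faces of dimension at most $p$, and $X_p$, $Y_p$ for its preimages.

\begin{thm}\label{thmOrbit}
Let $Q$ be a compact orientable nice $n$-manifold with corners, and let $(\ast_\Zo)$ hold. For $r\geqslant1$, the spectral sequence $E^r_{p,q}\Rightarrow H_{p+q}(X)$ of the filtration $\{X_p\}$ is isomorphic, up to the signs of differentials, to the spectral sequence of the support filtration of $\K$. The term $E^r_{p,q}$ corresponds to support size $n-p$ and total degree $n+N-p-q$. If $Y$ is trivial, then
\[
E^2\cong\Tor^{\ko[t_1,\ldots,t_N]}(\hh,\ko),\qquad t_j\text{ acting as }\theta_j.
\]
\end{thm}

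For any $Y$, the groups $H^p(Q;\F^q)$ and $H^p(Q)\otimes\Lambda^q$ form the second pages of the Leray spectral sequences of $X\to Q$ and $Y\to Q$. We find the exact range in which they agree.

\begin{thm}\label{thmRange}
For $r\geqslant0$ the following are equivalent.
\begin{enumerate}
\item $H^a(F_I)=0$ for all $a>r$ and all $I\neq\varnothing$.
\item $H^p(Q;\G^q)=0$ whenever $p\geqslant q+r$.
\item The map $H^p(Q;\F^q)\to H^p(Q)\otimes\Lambda^q$ is surjective for $p=q+r$ and bijective for $p>q+r$.
\end{enumerate}
\end{thm}

For $r=0$ and Buchsbaum $Q$, statement (2) is the cohomological form of the Key Lemma of \cite{Ay1}. So that lemma needs no condition on links, and it characterizes the acyclicity of proper faces.

\subsection{Closed formulas}
Recall from \cite{Ay1} the notion of an $n$-dimensional Buchsbaum pseudo-cell complex $Q$; we assume it is triangulated. Its faces of dimension $p<n$ are the components $F$ of the sets $F_I$ with $|I|=n-p$. They are acyclic over $\Zo$, and $H^*(F,\dd F)$ is free and concentrated in degree $p$. Nice manifolds with corners whose proper faces are acyclic are examples, as are cones over Buchsbaum posets. Put $\phi_p=\rk H^p(Q_p,Q_{p-1})$. In the manifold case this is the number of $p$-faces.

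\begin{thm}\label{thmAcyclic}
Let $Q$ be such a complex, let $N=n$, and let $Y$ be an arbitrary bundle. For $0\leqslant j\leqslant n$,
\begin{align*}
H^{2j}(X)\oplus\ko^{r_j}&\cong H^{2j}(Y,Y_{j-1}),\\
H^{2j+1}(X)&\cong\Ker\bigl(H^{2j+1}(Y,Y_{j-1})\to H^{2j+1}(Y_j,Y_{j-1})\bigr),
\end{align*}
where $r_j=\sum_{p=j}^{n-1}(-1)^{p-j}\phi_p\bigl(\binom nj-\binom pj\bigr)$. In particular, the cohomology groups do not depend on $\lambda$. The products $\star$ and $\mu$ coincide on $H(\K)$. For trivial $Y$, there is a ring isomorphism $H^*(X)\cong(H^*(Q;\F),\mu)$, also over $\Zo$.
\end{thm}

For the last theorem take $\ko=\Zo$. Let $G_q$ be the cokernel of the map
\[
\bigoplus_{|J|=q-1}\Lambda_J^1\otimes H^1(F_J)\to\bigoplus_{|I|=q}H^1(F_I),\qquad \omega\otimes a\mapsto\sum_{i\notin J}\eta_i(\omega)\,a|_{F_{J\cup\{i\}}}.
\]
Put $g_q=\rk G_q$, and define $\chi_q$ by $\sum_q\chi_qt^q=\sum_I\chi(F_I)\,t^{|I|}(1-t)^{n-|I|}$.

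\begin{thm}\label{thmOrigami}
Let $X$ be a closed connected orientable $2n$-manifold with a locally standard $T^n$-action. Suppose that $Q$ and all its faces are homotopy equivalent to graphs. Then
\[
H^{2q+1}(X)\cong G_q\oplus\Zo^{g_{n-1-q}},\qquad H^{2q}(X)\cong\Zo^{\chi_q+g_q+g_{n-q}}\oplus\Tors G_{n-q}.
\]
The multiplication is given by Theorem \ref{thmSheaf}.
\end{thm}

Every orientable toric origami manifold satisfies these hypotheses \cite[Sec.~1--2]{AMPZ}.

\section{A Cartan model for torus spaces}\label{secCartan}

\subsection{Chains of the torus}
The shuffle map is associative and commutative, and it is a map of coalgebras for the Alexander--Whitney diagonals \cite[\S17]{EM}. Hence $C_*(T;\Zo)$ is a graded commutative ring, and it acts on the chains of any $T$-space. For a chain $g$ of $T$ put $(\iota_ga)(s)=a(g\cdot s)$. Writing $\Delta g=\sum g'\otimes g''$, we have
\begin{equation}\label{eqIota}
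\begin{gathered}
\iota_g\iota_h=\iota_{hg},\qquad \iota_gd-(-1)^{|g|}d\iota_g=\iota_{\dd g},\\
\iota_g\,\mu=\mu\sum(-1)^{|g'||g''|}\iota_{g'}\otimes\iota_{g''}.
\end{gathered}
\end{equation}
For $x,y\in\Zo^N$ let $[x]$ be the loop $t\mapsto tx$. Let $[x|y]$ be the image in $T$ of the affine triangle with vertices $0,x,x+y$. By \eqref{eqIota}, the $\iota_{[x]}$ are anticommuting derivations of square zero which anticommute with $d$. Moreover, for $b=[x|y]$,
\begin{equation}\label{eqTriangle}
\begin{aligned}
\iota_bd-d\iota_b&=\iota_{[x]}+\iota_{[y]}-\iota_{[x+y]},\\
\iota_b\,\mu&=\mu\,(\iota_b\otimes1+1\otimes\iota_b-\iota_{[x]}\otimes\iota_{[y]}).
\end{aligned}
\end{equation}

With $\iota_j=\iota_{[e_j]}$, the functor $Z\mapsto C^*(Y(Z))$ is a cochain system. Put
\[
\A=\bigoplus_\alpha C^*(Y(F_\alpha))\,v^\alpha.
\]
Besides $D$, the algebra $\A$ has a second differential $D_0=d+\sum_iv_i\iota_{[\lambda_i]}$. Both are derivations.

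\subsection{The model}
\begin{prop}\label{propCartan}
The map $C^*(X)\to(\A,D_0)$, $a\mapsto (f^*a)\,v^0$, is a quasi-isomorphism of differential graded algebras.
\end{prop}

\begin{proof}
The circle $\lambda_i$ acts trivially on $X(F_i)$. So for a simplex $s$ in $Y(F_i)$, the map $f$ sends $[\lambda_i]\cdot s$ to a combination of degenerate simplices. Hence $\iota_{[\lambda_i]}f^*a=0$ on $Y(F_i)$, and our map is a chain map. It is clearly multiplicative.

For $Z\subseteq Q$ define $\A(Z)$ by using $Z\cap F_\alpha$ in place of $F_\alpha$. We show by induction on the number of simplices of a subcomplex $Z$ that $C^*(X(Z))\to\A(Z)$ is a quasi-isomorphism. Let $Z'$ be obtained from $Z$ by removing a maximal open simplex $\sigma$, and put $I=I(\sigma)$. The space $X(Z)$ is $X(Z')$ with $\sigma\times T/T_I$ attached along $\dd\sigma\times T/T_I$. Therefore
\[
H^*(X(Z),X(Z'))=H^*(\sigma,\dd\sigma)\otimes\Lambda_I.
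\]
The kernel of the surjection $\A(Z)\to\A(Z')$ involves only those $\alpha$ with $\supp\alpha\subseteq I$. Filter it by polynomial degree. By excision, the first page is $H^*(\sigma,\dd\sigma)\otimes\Lambda[v_i\mid i\in I]$ with the differential $\sum_{i\in I}v_i\eta_i$. By Lemma \ref{lemKoszul}, $f^*$ maps $H^*(X(Z),X(Z'))$ isomorphically onto the second page. The five lemma completes the step.
\end{proof}

\subsection{Linearization}
The operator $\iota_{[x]}$ is linear in $x$ only up to homotopy. Correcting this produces the twisted product.

\begin{prop}\label{propGauge}
There is a $\ko[v]$-linear isomorphism of complexes $\Psi\colon(\A,D_0)\to(\A,D)$ such that $\Psi(xy)=\Psi x\star\Psi y$ for cohomology classes $x,y$. Both $\Psi$ and $\Psi^{-1}$ preserve the support filtration.
\end{prop}

\begin{proof}
Join $0$ to $\lambda_i$ by the lattice path which moves first along $\pm e_1$, then along $\pm e_2$, and so on. Assign the chain $[x|e_l]$ to a step from $x$ to $x+e_l$, and the chain $-[x|e_l]$ to a step from $x+e_l$ to $x$. Let $b_i$ be the sum of these chains. Its boundary telescopes:
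\[
\dd b_i=\sum_j\lambda_{ij}[e_j]-[\lambda_i].
\]
The corresponding sum of the tensors $\pm x\otimes e_l$ is
\begin{equation}\label{eqBeta}
\beta_i=\sum_{j<l}\lambda_{ij}\lambda_{il}\,e_j\otimes e_l+\sum_j\binom{\lambda_{ij}}2e_j\otimes e_j,
\end{equation}
whatever the signs of the $\lambda_{ij}$.

If $b$ is a $2$-simplex of $T$, then $b^r$ is divisible by $r!$ in $C_*(T;\Zo)$. Indeed, the permutations of the $r$ factors act freely on the shuffles and change neither the sign nor the simplex. Therefore the operator
\[
\Psi=\exp\Bigl(\sum_iv_i\iota_{b_i}\Bigr)=\prod_i\prod_{\text{steps}}\exp\bigl(\pm v_i\iota_{[x|e_l]}\bigr)
\]
is defined over $\ko$. The series is finite on each element, since $\iota_{b_i}$ lowers the cochain degree. The inverse is obtained by changing signs, and both operators preserve the support filtration.

All operators $v_i$ and $\iota_g$ commute in the graded sense. So exponentiating \eqref{eqTriangle} gives
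\begin{gather*}
\Psi D_0\Psi^{-1}=D_0+\sum_iv_i\iota_{\dd b_i}=D,\\
\Psi\mu=\mu\,\Xi\,(\Psi\otimes\Psi),\qquad \Xi=\prod_i\prod_{\text{steps}}\bigl(1\mp v_i\,\iota_{[x]}\otimes\iota_{[e_l]}\bigr).
\end{gather*}
These formulas are transposes of identities between operations on integral chains. Those identities hold over $\Qo$, and hence over $\Zo$, because chain groups are torsion free. So the formulas are valid over $\ko$.

The commutator of $\iota_{[x|y]}$ with $D$ is $\iota_{[x]}+\iota_{[y]}-\iota_{[x+y]}$. Hence $\iota_{[x]}=\sum_jx_j\iota_j$ on $H(\A,D)$. Thus on cohomology $\Xi$ acts through the element $\exp(-\sum_iv_i\beta_i)$ of the torsion free ring $\bigl(\Lambda(\Zo^N)\otimes\Lambda(\Zo^N)\bigr)[v]$, where $e_j$ acts as $\iota_j$. By \eqref{eqBeta}, this element is $\prod_{j\leqslant l}(1-q_{jl}\,e_j\otimes e_l)$.
\end{proof}

\section{Passing to the finite model}\label{secFinite}

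\subsection{Circle bundles}
Fix $j$ and drop it from $u_j,c_j,\iota_j$. Define $P_j^s(\sigma)$ by the formulas of Construction \ref{conK}, with singular cochains on $\sigma$ in place of simplicial ones. Using the cochain $u$ of \eqref{eqEuler}, define
\[
\Phi\colon P_j^s(\sigma)\to C^*(Y^j(\sigma)),\qquad \Phi(a+ub)=\rho^*a+u\cup\rho^*b.
\]
We omit $\rho^*$ below.

\begin{lemma}\label{lemCircle}
The map $\Phi$ is an injective quasi-isomorphism commuting with $\iota$. There is a natural $H$ with $\iota H+H\iota=0$ and $dH+Hd=\mu(\Phi\otimes\Phi)-\Phi\mu$.
\end{lemma}

\begin{proof}
We have $\iota u=1$, and $\iota$ kills cochains pulled back from the base. So $\Phi$ commutes with $d$ and $\iota$. It is injective, as one sees by applying $\iota$. Both complexes have cohomology $\ko$ in degrees $0$ and $1$ only, and $\iota\colon H^1\to H^0$ is bijective in both. So $\Phi$ is a quasi-isomorphism.

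For a $p$-cochain $a$ from the base, define a $p$-cochain on $Y^j(\sigma)$ by
\[
h(a)(x_0\ldots x_p)=a(x_0\ldots x_p)\sum_{i=1}^pu(x_{i-1}x_i).
\]
Also put $w=\binom u2\in C^1(Y^j(\sigma))$. Then
\begin{gather}
h(ab)=h(a)b+a\,h(b),\label{eqh1}\\
(dh-hd)a=(-1)^pau-ua+\kappa(a),\label{eqh2}\\
dw=h(c)-uu-\tbinom{c+1}2.\label{eqh3}
\end{gather}
The first identity is clear. For the second, delete a vertex of $(x_0\ldots x_{p+1})$. The sum of the values of $u$ on consecutive edges drops by $u(x_0x_1)$ for the first vertex, by $u(x_px_{p+1})$ for the last one, and by $c(x_{i-1}x_ix_{i+1})$ for an inner vertex $x_i$. The third identity follows from $u(x_0x_2)=u(x_0x_1)+u(x_1x_2)-c(x_0x_1x_2)$ and $\binom{s+t}2=\binom s2+\binom t2+st$.

Define
\begin{gather*}
H(a\otimes b)=H(ua\otimes b)=0,\qquad H(a\otimes ub)=(-1)^ph(a)b,\\
H(ua\otimes ub)=-(-1)^p\bigl(u\,h(a)+wa\bigr)b.
\end{gather*}
On $a\otimes b$ and $ua\otimes b$ both sides of the homotopy formula vanish. In the other two cases the terms containing $db$ cancel, and we get
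\begin{align*}
(dH+Hd)(a\otimes ub)&=(-1)^p\bigl((dh-hd)a\bigr)b\\
&=aub-(-1)^p\bigl(uab-\kappa(a)b\bigr),\\
(dH+Hd)(ua\otimes ub)&=(-1)^p\bigl(h(ca)-c\,h(a)+u(dh-hd)a-(dw)a\bigr)b\\
&=uaub+(-1)^p\bigl(\tbinom{c+1}2a+u\,\kappa(a)\bigr)b,
\end{align*}
by \eqref{eqh1}--\eqref{eqh3}. In view of \eqref{eqProd}, this is the required formula.

Finally, $\iota w=\binom12=0$. Also $\iota h(a)=0$, since $h(a)$ vanishes on simplices whose projection is degenerate. Hence $\iota H$ and $H\iota$ take the values $-(-1)^ph(a)b$ and $(-1)^ph(a)b$ on $ua\otimes ub$. Both vanish on the other three types of tensors.
\end{proof}

Since $\Phi$ is injective, the lemma shows that the product of $P_j^s(\sigma)$ is a chain map and that $\iota$ is a derivation of it. The restriction $P_j^s(\sigma)\to P_j(\sigma)$ is a surjective quasi-isomorphism preserving all operations. So $P_j(\sigma)$ has the same properties, and $P$ is a cochain system.

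\subsection{Gluing}
Call a contravariant functor $E$ from simplices to complexes \emph{split} if $E(\sigma)=\bigoplus_{\tau\subseteq\sigma}E^\circ(\tau)$ as graded modules, with restrictions given by projections. Extend it to subcomplexes by $E(Z)=\varprojlim_{\sigma\subseteq Z}E(\sigma)$.

\begin{lemma}\label{lemGlue}
A map of split functors which is a quasi-isomorphism on simplices is a quasi-isomorphism on all subcomplexes. The map $C^*(Y(Z))\to\varprojlim_{\sigma\subseteq Z} C^*(Y(\sigma))$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
We have $E(Z)=\bigoplus_{\tau\subseteq Z}E^\circ(\tau)$. So split functors have Mayer--Vietoris sequences for unions of subcomplexes, and so does $C^*(Y(\cdot))$. Both claims follow by induction on the number of simplices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRing}]
For each simplex $\sigma$ consider the natural maps
\begin{multline*}
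C^*(Y(\sigma))\leftarrow C^*\Bigl(\prod_jY^j(\sigma)\Bigr)\to\Hom\Bigl(\bigotimes_jC_*(Y^j(\sigma)),\ko\Bigr)\\
\leftarrow\bigotimes_jC^*(Y^j(\sigma))\leftarrow\bigotimes_jP_j^s(\sigma)\to\bigotimes_jP_j(\sigma).
\end{multline*}
The first is induced by the inclusion of the fiber product, which is a homotopy equivalence. The second is dual to the shuffle map. The third is the canonical map; it is a quasi-isomorphism because each $C_*(Y^j(\sigma))$ is homotopy equivalent to a finitely generated free complex. The last two are tensor products of the quasi-isomorphisms constructed above, between complexes of flat modules.

All five maps commute with the $\iota_j$. All except the fourth are strictly multiplicative. For the fourth, use the homotopies of Lemma \ref{lemCircle} in one tensor factor at a time. Their sum is a natural homotopy which anticommutes with the $\iota_j$.

Each of the six functors is split: sort the simplices, or tuples of simplices, by the smallest face of $\sigma$ over which they lie. By Lemma \ref{lemGlue}, the systems $C^*(Y(\cdot))$ and $P$ are joined by weak equivalences. Lemma \ref{lemCompare} gives $(H(\A,D),\star)\cong(H(\K),\star)$. Propositions \ref{propCartan} and \ref{propGauge} identify the left side with $H^*(X)$.
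\end{proof}

\section{Sheaves and spectral sequences}\label{secSheaves}

\subsection{Trivial bundles}
Consider the system $Z\mapsto\Lambda\otimes C^*_\Delta(Z)$ and its complex
\[
\K_0=\Lambda\otimes\bigoplus_\alpha C^*_\Delta(F_\alpha)v^\alpha,\qquad D=d+\sum_iv_i\eta_i.
\]
Give $\omega\otimes av^\alpha$ the bidegree $(p,q)=(|a|+|\alpha|,|\omega|+|\alpha|)$. Then $D$ has bidegree $(1,0)$. The inclusion $C^*(Q;\F)\subset\K_0$ preserves $\mu$, the $\iota_j$ and the bidegrees. Filter both sides by the dimension of simplices. Over a simplex $\sigma$ we get the inclusion of Lemma \ref{lemKoszul} with $I=I(\sigma)$. Hence
\begin{equation}\label{eqK0}
H^p(Q;\F^q)\cong H^{p,q}(\K_0).
\end{equation}

The next lemma holds for any bundle.

\begin{lemma}\label{lemEven}
If $H^{\mathrm{odd}}(X(F_i))=0$ for all $i$, then $\star=\mu$ on $H(\K)$.
\end{lemma}

\begin{proof}
The operator $v_i$ factors through the restriction of $\K$ to the complex $\bigoplus_\alpha P(F_i\cap F_\alpha)v^\alpha$, and this restriction commutes with $\iota_j$. By Theorem \ref{thmRing}, the latter complex computes $H^*(X(F_i))$, so the odd operator $\iota_j$ is zero on its cohomology. Thus $v_i\iota_j=0$ on $H(\K)$, and all correction terms in \eqref{eqStar} vanish.
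\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSheaf}]
Since all $c_j$ vanish, $\bigotimes_jP_j(\sigma)$ is the algebra $\Lambda\otimes C_\Delta^*(\sigma)^{\otimes N}$. By Lemma \ref{lemGlue}, the map $a\mapsto a\otimes1\otimes\cdots\otimes1$ gives a weak equivalence $\Lambda\otimes C_\Delta^*\to P$. So we may replace $\K$ with $\K_0$. In $\K_0$ we have $Ds_i=ds_i+v_i$. Together with \eqref{eqK0} and Lemma \ref{lemEven}, this proves everything except the case where $2$ is invertible.

On $H(\K_0)$ the operators $\theta_j$ and $v_i\eta_i$ vanish. Homotopies are given by left multiplication by $u_j$ and by $xv^\alpha\mapsto-\alpha_ixv^\alpha$, respectively. Put $\Omega=\frac12\sum_{j<l}q_{jl}(\iota_j\otimes\iota_l-\iota_l\otimes\iota_j)$. Then
\[
\sum_{j\leqslant l}q_{jl}\,\iota_j\otimes\iota_l=\frac12\sum_iv_i\,\eta_i\otimes\eta_i-\frac12\sum_j\theta_j\,\iota_j\otimes\iota_j+\Omega.
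\]
So $\star=\mu\exp(-\Omega)$ on cohomology. All exponentials here are finite products of factors $1+z$ with $z^2=0$. Since the $\iota_j$ are derivations, the automorphism $R=\prod_{j<l}(1+\frac12q_{jl}\iota_j\iota_l)$ satisfies $R\mu=\mu\exp(\Omega)(R\otimes R)$. Hence $R(x\star y)=\mu(Rx\otimes Ry)$.
\end{proof}

\subsection{The orbit type filtration}
Put $v_I=\prod_{i\in I}v_i$. Since $\eta_i\Lambda_I\subseteq\Lambda_{I\cup\{i\}}$, the sum
\begin{equation}\label{eqSmall}
\bigoplus_I\Lambda_I\otimes H^*(F_I)\,v_I
\end{equation}
is a subcomplex of the Koszul complex $(\Lambda\otimes\hh,\sum_j\theta_j\iota_j)$. The inclusion is a quasi-isomorphism, by Lemma \ref{lemKoszul} applied to the graded pieces of the support filtration.

\begin{proof}[Proof of Theorem \ref{thmOrbit}]
Let $U_s=Q\setminus Q_{n-s}$ be the set of points lying in fewer than $s$ facets. The space $X$ is a closed orientable $(n+N)$-manifold. Poincar\'e--Alexander duality gives
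\[
H_k(X_{n-s},X_{n-t})\cong H^{n+N-k}(X(U_t),X(U_s)),\qquad s\leqslant t.
\]
These isomorphisms are compatible, up to sign, with the exact sequences of triples. So the orbit type spectral sequence is that of the tower of complexes $C^*(X(U_s))$.

The set $U_s$ deformation retracts onto a subcomplex of the barycentric subdivision of $Q$, by a homotopy which maps each $F_i\cap U_s$ into itself. This homotopy lifts equivariantly to $Y$ and descends to $X$. So Proposition \ref{propCartan} also holds over $U_s$. Consider the maps of towers
\[
C^*(X(U_s))\to\A(U_s)\leftarrow\A/\A^{\geqslant s},
\]
with the differential $D_0$. The set $F_I\cap U_s$ is empty for $|I|\geqslant s$. For $|I|<s$ it contains the interior of the manifold $F_I$, so its inclusion into $F_I$ is a homotopy equivalence. Hence the second map is a quasi-isomorphism too. By Proposition \ref{propGauge} and Lemma \ref{lemCompare}, we may now replace $(\A,D_0)$ with $\K$.

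If $Y$ is trivial, we may use $\K_0$. By Lemma \ref{lemKoszul}, the first page of its support filtration is the complex \eqref{eqSmall}. So the second page is the cohomology of $\Lambda\otimes\hh$, which is the stated $\Tor$.
\end{proof}

\subsection{The vanishing range}
Let $\hh_+^a\subseteq\hh^a$ be the sum of the terms with $\alpha\neq0$, and put $\Theta=(\theta_1,\ldots,\theta_N)$.

\begin{lemma}\label{lemTop}
Suppose that $\hh^a=0$ for $a>r$. Then $H^p(Q;\F^q)=0$ for $p>q+r$, and $H^{q+r}(Q;\F^q)$ is the part of polynomial degree $q$ in $\hh^r/\Theta\hh^r$. The same statement holds with $\hh_+$ in place of $\hh$ and $H^{p-1}(Q;\G^q)$ in place of $H^p(Q;\F^q)$.
\end{lemma}

\begin{proof}
Filter $\K_0$ by polynomial degree. The first page is the Koszul complex $\Lambda\otimes\hh$, and $p-q=a-b$ on $\Lambda^b\otimes\hh^a$. So there are no terms with $p-q>r$, and the only term with $p-q=r$ is $\Lambda^0\otimes\hh^r$. On the second page it becomes $\hh^r/\Theta\hh^r$. The differential $d_t$ lowers $b$ by $t$ and $a$ by $t-1$. So for $t\geqslant2$ it neither leaves nor hits this term. Now use \eqref{eqK0}.

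For the second statement, apply the same argument to the kernel $\K_0^+$ of the projection $\K_0\to\Lambda\otimes C_\Delta^*(Q)$. This projection restricts to the inclusion on $C^*(Q;\F)$. So \eqref{eqK0} gives $H^{p,q}(\K_0^+)\cong H^{p-1}(Q;\G^q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRange}]
The exact sequence $0\to\F\to\Lambda\to\G\to0$ shows that (2) and (3) are equivalent. Lemma \ref{lemTop} shows that (1) implies (2). If (1) fails, let $a>r$ be maximal with $\hh_+^a\neq0$. The part of lowest polynomial degree survives in $\hh_+^a/\Theta\hh_+^a$. So $H^{q+a-1}(Q;\G^q)\neq0$ for some $q$, and (2) fails.
\end{proof}

\section{Acyclic proper faces}\label{secAcyclic}

In this section we prove Theorem \ref{thmAcyclic}.

\subsection{The groups}
Let $h^*(Z,Z')$ be the cohomology of the mapping cone of $f^*$. We index it so that the sequence
\begin{equation}\label{eqCone}
\cdots\to H^k(X(Z),X(Z'))\to H^k(Y(Z),Y(Z'))\to h^k(Z,Z')\to\cdots
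\end{equation}
is exact. Over a proper face $F$ the bundle $Y$ has a trivialization, which is unique up to homotopy. Write $\Lambda_F=\Lambda_I$ if $F$ is a component of $F_I$. For $p<n$, Lemma \ref{lemKoszul} gives
\[
h^{p+q}(Q_p,Q_{p-1})=\Gamma^{p,q}:=\bigoplus_{\dim F=p}H^p(F,\dd F)\otimes\Lambda^q/\Lambda^q_F.
\]
This is a free module of rank $\phi_p\bigl(\binom nq-\binom pq\bigr)$, and a quotient of $H^{p+q}(Y_p,Y_{p-1})$. By excision $h^*(Q,Q_{n-1})=0$, and we put $\Gamma^{n,q}=0$.

The connecting maps $\Gamma^{p,q}\to\Gamma^{p+1,q}$ are induced by those of $Y$. They are therefore induced by the connecting maps of the filtration of $Q$, tensored with the identity of $\Lambda^q$. The same complex computes $H^*(Q;\G^q)$, because $\G$ is constant on each open face and vanishes outside $Q_{n-1}$. By Theorem \ref{thmRange} with $r=0$,
\begin{equation}\label{eqExact}
\Gamma^{*,q}\text{ is exact in all degrees }p\geqslant q.
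\end{equation}

Fix $j<n$, and let $Z^q$ be the module of cocycles in $\Gamma^{j,q}$. Consider the spectral sequence of the face filtration converging to $h^*(Q,Q_{j-1})$. The column $p=j$ of its second page consists of the modules $Z^q$. By \eqref{eqExact}, all other nonzero terms have $q>p>j$, and so have total degree at least $2j+3$. Hence restriction to $Q_j$ gives
\[
h^{j+q}(Q,Q_{j-1})\cong Z^q\qquad\text{for }q\leqslant j+1.
\]

For $q\leqslant j$ the map $H^{j+q}(Y,Y_{j-1})\to Z^q$ is onto. Indeed, by \eqref{eqExact} an element of $Z^q$ is the coboundary of an element of $\Gamma^{j-1,q}$. Lift the latter to $H^{j-1+q}(Y_{j-1},Y_{j-2})$ and apply the connecting map of the triple $(Y,Y_{j-1},Y_{j-2})$.

The space $X_{j-1}$ has no cohomology above degree $2j-2$. So $H^k(X,X_{j-1})=H^k(X)$ for $k\geqslant2j$. Thus \eqref{eqCone} breaks into the exact sequences
\begin{gather*}
0\to H^{2j}(X)\to H^{2j}(Y,Y_{j-1})\to Z^j\to0,\\
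0\to H^{2j+1}(X)\to H^{2j+1}(Y,Y_{j-1})\to Z^{j+1}.
\end{gather*}
The module $Z^j$ is free, so the first sequence splits. Its rank is $r_j$ by \eqref{eqExact}. In the second sequence, $Z^{j+1}$ is a submodule of $\Gamma^{j,j+1}$. The latter equals $H^{2j+1}(Y_j,Y_{j-1})$, since $\Lambda_F^{j+1}=0$ for $\dim F=j$. This proves both formulas for $j<n$. For $j=n$ they follow from excision.

\subsection{The product}
Consider the torus space $X(F_i)$, whose bundle is trivial. All components of the sets $F_i\cap F_I$, including $F_i$ itself, are acyclic. So $H^p(F_i;\F^q)=0$ for $p>q$, by Lemma \ref{lemTop}. This group also vanishes for $p<q$: it is computed by the complex with terms $\bigoplus_{\dim F=p}H^p(F,\dd F)\otimes\Lambda_F^q$, $F\subseteq F_i$, and these terms are zero. By Theorem \ref{thmSheaf}, $H^{\mathrm{odd}}(X(F_i))=0$. The remaining claims follow from Lemma \ref{lemEven} and Theorem \ref{thmSheaf}. \qed

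\section{Examples and calculations}\label{secExamples}

\subsection{Origami toric manifolds}
\begin{proof}[Proof of Theorem \ref{thmOrigami}]
Since $H^2(Q)=0$, the bundle $Y$ is trivial. The orbit space is orientable because $X$ is, and then so are its faces. Put $H^{p,q}=H^p(Q;\F^q)$ and $h^{p,q}=\rk H^{p,q}$. By Lemma \ref{lemTop}, $H^{p,q}=0$ for $p>q+1$, and $H^{q+1,q}$ is the part of degree $q$ in $\hh^1/\Theta\hh^1$. Computing this quotient with the complex \eqref{eqSmall}, we get $H^{q+1,q}\cong G_q$.

A face $F$ of dimension $k$ contributes
\[
H^p(F,\dd F)\otimes\Lambda_F^q\cong H_{k-p}(F)\otimes\Lambda_F^q
\]
to the spectral sequence of the face filtration converging to $H^{p,q}$. This vanishes unless $q\leqslant k\leqslant p+1$. So $H^{p,q}=0$ for $q>p+1$, with any coefficients. In particular $H^{q-1,q+1}$ vanishes modulo every prime, and so $H^{q,q+1}$ is torsion free. Theorem \ref{thmSheaf} now gives
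\[
H^{2q}(X)\cong H^{q,q},\qquad H^{2q+1}(X)\cong G_q\oplus\Zo^{h^{q,q+1}}.
\]

By the same theorem, $H^*(X;\Qo)$ is a bigraded algebra with top class in bidegree $(n,n)$. Poincar\'e duality gives $h^{p,q}=h^{n-p,n-q}$. Hence $h^{q,q+1}=g_{n-1-q}$ and $h^{q-1,q}=g_{n-q}$. The Euler characteristic of the part of \eqref{eqSmall} with a fixed $q$ gives $h^{q,q}-h^{q+1,q}-h^{q-1,q}=\chi_q$. This determines the rank of $H^{2q}(X)$. Finally, by Poincar\'e duality,
\[
\Tors H^{2q}(X)\cong\Tors H^{2n-2q+1}(X)\cong\Tors G_{n-q}.\qedhere
\]
\end{proof}

If the proper faces are acyclic, then $G_0=H^1(Q)$ and all other $G_q$ vanish. We recover the formula of \cite[Thm.~4.1]{AMPZ}.

\subsection{Sharpness}
\begin{ex}
Let $Q$ be an annulus whose facets are its two boundary circles, with $\lambda_1=(1,0)$ and $\lambda_2=(1,\ell)$. Then $G_0=\Zo$ and $G_1=\Zo/\ell$. The manifold $X$ is the product of a circle with a lens space, or with $S^1\times S^2$ if $\ell=0$. So without acyclicity, the groups do depend on $\lambda$.

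For $\ell=2$ we get $S^1\times\Ro P^3$. Modulo $2$, every class of degree one has square zero for $\mu$, but $u_2\star u_2=v_2\neq0$. So the twist cannot be omitted in general, as Franz observed in \cite[Ex.~1.1]{Fr2}.
\end{ex}

\begin{ex}\label{exSign}
Remove an open disk from the interior of the orbit triangle of $\mathbb CP^2$. Glue two copies of the result along the new boundary circles, either by the identity or by a reflection. We get two annuli with characteristic vectors, and two $4$-manifolds $X_+$ and $X_-$.

In both cases the proper faces are points and segments with the same incidences and the same vectors $\lambda_i$. The rings $H^*(F_I)$ and the restriction maps agree, and $c=0$. So the algebras $\hh$, together with the elements $\theta_j$, are isomorphic. By \cite{Yu,Wei}, these are the equivariant cohomology algebras.

Each $X_\pm$ is glued from two copies of $\mathbb CP^2\setminus(D^2\times T^2)$. By Novikov additivity, one of them has signature $0$ and the other has signature $\pm2$. So even their rational cohomology rings differ. Thus Problem \ref{problem} has no answer in terms of the cohomology of the faces, the restriction maps, $\lambda$ and $c$ alone. This is the reason for the cochains in Theorem \ref{thmRing}.
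\end{ex}

\section{Concluding remarks}

We list what has not been proved here.
\begin{enumerate}
\item Theorem \ref{thmRing} describes the cohomology ring. The product $\star$ need not be associative on $\K$, and we make no claim on Massey products. The algebra $(\A,D_0)$ of Proposition \ref{propCartan} does retain them, but it is not of finite type.
\item The condition $(\ast_\ko)$ is used in Lemma \ref{lemKoszul}. For torus orbifolds, our results therefore apply only over fields in which the orders of the local groups are invertible.
\item The real case, with $T$ replaced by $(\Zo/2)^N$, is not treated.
\end{enumerate}

\end{document}
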